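\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Existence and Uniqueness of Equilibrium in Markets with Imperfectly Discerning Consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antler and Spiegler (2024) study a competitive market in which consumers use coarse models to infer hidden charges from prices. They characterize interior equilibrium when firm types are uniform, tastes are almost identical, and the parameters lie in a certain window. We remove all three restrictions. If firm types have decreasing mean residual life, then for any downward-sloping demand an equilibrium exists for almost every profile of potential charges, and no two equilibria reveal the same information. This distributional condition is necessary and sufficient for every market to have at most one interior equilibrium. Neither the condition nor the qualifier ``almost every'' can be dropped from the existence result. When tastes are almost identical, we solve the limiting Bellman equation in a single pass and determine exactly when its solution is interior.
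\end{abstract}

\pagebreak

\section{Introduction}

A low price can be bad news. When sellers earn part of their revenue from hidden charges, the price at which they are willing to trade says something about those charges. It also determines which sellers remain in the market. A competitive price must therefore clear the market while serving as the signal from which demand is derived. Even with rational buyers, this double role can lead to many equilibria (Wilson (1980)) or to none (Kreps (1977)).

Antler and Spiegler (2024), henceforth AS, proposed a model in which buyers read the signal imperfectly. An aggregate state determines the potential for hidden add-on charges, and a firm's type determines the share of this potential that it collects. Each consumer attends to only some of the state variables. Because he confounds different states, demand in one state depends on the selection of firms in others.

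The main result of AS (their Proposition 2) states that there is a unique interior equilibrium, and that it solves a Bellman equation.\footnote{Result numbers refer to the September 2024 version. Drafts dated December 2024 and April 2025 also announce a Bellman characterization of interior equilibrium.} The result rests on three restrictions. Firm types are uniformly distributed. The dispersion of consumers' valuations is taken to zero. Finally,
\begin{equation}
S^{\max}-S^{\min}<2\Delta<S^{\min}, \label{window}
\end{equation}
where $S^{\max}$ and $S^{\min}$ are the extreme potential charges and $\Delta$ is the surplus from trade. AS discuss the first two restrictions in their conclusion, where they note that uniqueness should survive moderate departures from uniformity.

One would like to say that the model has a unique equilibrium without any of these restrictions. In this paper we determine how much of that statement is true. The answer turns on the gap between the average active firm type and the marginal one. We call the distribution of firm types \textit{regular} if this gap weakly shrinks as the marginal type rises. This is the familiar property of decreasing mean residual life.

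Our main result (Proposition \ref{main}) holds for every regular distribution, arbitrary taste heterogeneity and all parameter values. The market-clearing equations, written as if the price revealed the state, have exactly one solution. For almost every profile of potential charges, this solution is an equilibrium. Any other equilibrium must pool states in which all firms are active, and a simple inequality on the primitives rules this out.

The main difficulty is existence. A solution of the market-clearing equations may assign the same price to two states, and then consumers cannot draw the inferences that the equations attribute to them. We show that this can eliminate all equilibria, even under uniform types, condition (\ref{window}) and arbitrarily small taste dispersion. To prove that the problem is exceptional, we treat expected add-ons as parameters and potential charges as unknowns. Moving expected add-ons from one state to another, while preserving their mean, then pushes the two prices apart. The argument requires no differentiability of supply or demand.

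Regularity cannot be dispensed with. Every irregular distribution generates multiple interior equilibria in some market (Proposition \ref{necessity}). Moreover, there is an irregular distribution under which equilibrium fails to exist for an open set of potential charges (Proposition \ref{robust}).

Finally, we return to almost identical tastes. Equilibrium prices converge to the solution of a nonlinear version of the AS Bellman equation, and we bound the error. The equation can be solved by fixing prices from the highest to the lowest, using only equations in one unknown. This leads to the exact range of parameters for which the solution is interior. For instance, with uniform types and some rational consumers, the first inequality in (\ref{window}) is redundant and the second is necessary and sufficient.

\section{The Model}

The model is that of AS, with general distributions of firm types and valuations. Inequalities between functions of the state are understood state by state.\bigskip

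\noindent\textit{Supply}

\noindent A state $\theta=(\theta_1,\dots,\theta_n)$ is drawn from a finite set $\Theta=\Theta_1\times\dots\times\Theta_n$ according to a full-support distribution $\mu$. A one-to-one function $S:\Theta\to\mathbb{R}_{++}$ gives the potential add-on in each state. A unit mass of firms observe the state, and each can supply one unit at cost $c$. A firm of type $\pi$ receives the headline price $\phi$ and a hidden add-on $\pi S(\theta)$. Types have a continuous distribution function $F$ with support $[0,1]$ and mean $\bar\pi$.

It is convenient to describe a price by the \textit{discount} $x=c-\phi$. A firm is active when $\pi S(\theta)\geq x$. Let $m(t)=E[\pi\mid\pi\geq t]$ for $t<1$, and let $m(t)=1$ for $t\geq1$. Supply and the expected add-on in state $\theta$ are
\[
s_\theta(x)=1-F\big(x/S(\theta)\big),\qquad Q_\theta(x)=S(\theta)\,m\big(x/S(\theta)\big).
\]
Both functions are continuous. When $x\leq0$ there is \textit{full entry}: $s_\theta(x)=1$ and $Q_\theta(x)=\bar\pi S(\theta)$. Supply is strictly decreasing on $[0,S(\theta)]$ and vanishes at $S(\theta)$. For a function $x:\Theta\to\mathbb{R}$, we write $Q(x)$ for the function $\theta\mapsto Q_\theta(x(\theta))$.

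\begin{definition}
Let $r(t)=m(t)-t$. The distribution $F$ is regular if $r$ is weakly decreasing on $[0,1]$, and strictly regular if $r$ is strictly decreasing on $[0,1]$.
\end{definition}

Every distribution with a weakly increasing hazard rate is strictly regular. This includes all distributions with log-concave densities (Bagnoli and Bergstrom (2005)).\footnote{If the hazard rate $\lambda$ is weakly increasing, then $r(t)\leq\int_t^1e^{-\lambda(t)(u-t)}du$. Hence $r'(t)=\lambda(t)r(t)-1<0$ almost everywhere.} Regularity implies
\begin{equation}
0\leq Q_\theta(x')-Q_\theta(x)\leq x'-x\qquad\text{whenever }x<x'. \label{lip}
\end{equation}
Under strict regularity, the second inequality is strict.\bigskip

\noindent\textit{Demand}

\noindent A cognitive type is a set $M\subseteq\{1,\dots,n\}$ of state variables, and $\mathcal{M}$ is the set of types in the market. Type $\{1,\dots,n\}$ is \textit{rational}. As in AS, each type has a mass greater than one. Its valuations are distributed without atoms, and their support is an interval within $[v^\ast-\varepsilon,v^\ast+\varepsilon]$. The distribution may depend on the type, and $\varepsilon>0$ need not be small. Let $\Delta=v^\ast-c$.

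A consumer buys when his valuation covers the headline price plus his forecast of the add-on. His \textit{perceived markup} $z$ is this total less $c$, that is, his forecast minus the discount. Let $D_M(z)$ be the mass of type-$M$ consumers whose valuation is at least $c+z$. The function $D_M$ is continuous and weakly decreasing. It exceeds one for $z\leq\Delta-\varepsilon$ and vanishes for $z\geq\Delta+\varepsilon$. In addition,
\begin{equation}
0<D_M(z)\leq1\ \text{ and }\ z'<z<z''\quad\Longrightarrow\quad D_M(z')>D_M(z)>D_M(z''). \label{strict}
\end{equation}

A type-$M$ consumer uses the price to learn about $\theta_M$, and then predicts the add-on from $\theta_M$ alone. For $y:\Theta\to\mathbb{R}$, let
\[
(B_My)(\theta)=\sum_{\theta'}\mu(\theta'\mid\theta'_M=\theta_M)\,y(\theta').
\]
Given a function $x$ from states to discounts, let $\mathcal{P}(x)$ be the partition of $\Theta$ into its level sets. Let $A_{\mathcal{P}}$ denote conditional expectation under $\mu$ given a partition $\mathcal{P}$. The forecast of type $M$ in state $\theta$ is then $(A_{\mathcal{P}(x)}B_MQ(x))(\theta)$. This is the mean of the subjective belief defined by AS. Both $B_M$ and $A_{\mathcal{P}}$ are stochastic matrices.\bigskip

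\noindent\textit{Equilibrium}

\noindent A \textit{competitive equilibrium} is a function $x\leq S$ such that for every $\theta$,
\begin{equation}
\sum_{M\in\mathcal{M}}D_M\Big(\big(A_{\mathcal{P}(x)}B_MQ(x)\big)(\theta)-x(\theta)\Big)=s_\theta(x(\theta)). \label{eq}
\end{equation}
It is \textit{interior} if $0<x<S$. The requirement $x\leq S$ ensures that the set of active firms is nonempty, so that the add-on distribution behind consumers' forecasts is defined. It allows the market to shut down: when $x(\theta)=S(\theta)$, only firms of type $1$ are active and the volume of trade is zero.

\subsection{What Prices Reveal}

The following observation is Proposition 1 of AS, extended to equilibria that need not be interior. It does not require regularity.

\begin{lemma}\label{pool}
If two distinct states have the same discount in equilibrium, then there is full entry in both.
\end{lemma}

\begin{proof}
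The left-hand side of (\ref{eq}) is the same in the two states, hence so is supply. Suppose the common discount is positive. Since $S$ is one-to-one, the two states have different cutoff types in $(0,1]$, and therefore different supplies. This is a contradiction.
\end{proof}

When $x$ is one-to-one, $A_{\mathcal{P}(x)}$ is the identity and (\ref{eq}) becomes
\begin{equation}
\sum_{M\in\mathcal{M}}D_M\Big(\big(B_MQ(x)\big)(\theta)-x(\theta)\Big)=s_\theta(x(\theta))\quad\text{for all }\theta,\qquad x\leq S. \label{rev}
\end{equation}
We refer to (\ref{rev}) as the \textit{revealing system}. A one-to-one solution of this system is an equilibrium. Other solutions need not be.

\section{Analysis}

We begin with a comparison principle, which replaces the contraction argument of AS. Given stochastic matrices $(C_M)_{M\in\mathcal{M}}$, define aggregate demand and excess demand by
\[
d_\theta(x)=\sum_M D_M\big((C_MQ(x))(\theta)-x(\theta)\big),\qquad Z_\theta(x)=d_\theta(x)-s_\theta(x(\theta)).
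\]

\begin{lemma}\label{comparison}
Suppose $F$ is regular. If $x,x'\leq S$ and $Z(x)\leq0\leq Z(x')$, then $x\leq x'$.
\end{lemma}

\begin{proof}
Suppose $\delta=\max_\theta(x(\theta)-x'(\theta))>0$, and let $\theta$ be any maximizer. By (\ref{lip}), $Q(x)-Q(x')\leq\delta$ in every state. Thus every type's perceived markup in $\theta$ is weakly lower under $x$ than under $x'$, and
\[
s_\theta(x(\theta))\geq d_\theta(x)\geq d_\theta(x')\geq s_\theta(x'(\theta))\geq s_\theta(x(\theta)).
\]
All these terms are therefore equal. Since $x'(\theta)<x(\theta)\leq S(\theta)$, this is possible only if $x(\theta)\leq0$, in which case they all equal one.

It follows that $Q(x)=Q(x')$ at every maximizer. In all other states, $Q(x)-Q(x')\leq\max\{0,x-x'\}<\delta$. Hence every type's perceived markup in $\theta$ is in fact strictly lower under $x$. Because $d_\theta(x')=1$, some type's demand under $x'$ lies in $(0,1]$. By (\ref{strict}), $d_\theta(x)>1$, a contradiction.
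\end{proof}

We can now state our main result. Its proof, like the other longer proofs, is in the Appendix.

\begin{proposition}\label{main}
Suppose $F$ is regular.\smallskip\newline
$(i)$ The revealing system has exactly one solution, denoted $x^\ast$.\smallskip\newline
$(ii)$ Fix all primitives other than $S$. For Lebesgue-almost every $S\in\mathbb{R}_{++}^\Theta$, $x^\ast$ is a competitive equilibrium.\smallskip\newline
$(iii)$ Distinct equilibria induce distinct partitions of $\Theta$. Every equilibrium other than $x^\ast$ has full entry in at least two states. An interior equilibrium exists if and only if $x^\ast$ is one-to-one and $0<x^\ast<S$, and it is then the only interior equilibrium.\smallskip\newline
$(iv)$ There is no equilibrium other than $x^\ast$ if
\begin{equation}
\sum_{M\in\mathcal{M}}D_M\Big(\bar\pi\min_\theta(B_MS)(\theta)\Big)<1. \label{nofull}
\end{equation}
\end{proposition}

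The result places no restriction on $\varepsilon$, $\Delta$ or the spread of $S$, and it covers markets that shut down in some states and have full entry in others. Condition (\ref{nofull}) says that a price equal to cost would not attract enough buyers for all firms, even under each type's most favorable forecast. With uniform types, it follows from the second inequality in (\ref{window}) when $\varepsilon$ is small. In that region, uniqueness thus holds among all equilibria, and not only among interior ones.

Some condition like (\ref{nofull}) is needed for this stronger form of uniqueness. Suppose that all consumers are rational and $\Delta-\varepsilon\geq\bar\pi S^{\max}$. Let $z^\ast>\Delta-\varepsilon$ be the markup at which their demand equals one. If the cells of a partition $\mathcal{P}$ have distinct conditional means of $S$, then $x=\bar\pi A_{\mathcal{P}}S-z^\ast<0$ is an equilibrium. In particular, full revelation and full pooling are both equilibria.

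The comparison principle also extends the comparative statics for prices, add-ons and trade in Proposition 3 of AS.

\begin{corollary}
Suppose $F$ is regular. When a cognitive type is added to $\mathcal{M}$, the solution $x^\ast$ has a weakly higher headline price, a weakly lower expected add-on and weakly more trade in every state.
\end{corollary}

\begin{proof}
At the new solution, the original market has weakly negative excess demand in every state. By Lemma \ref{comparison}, all discounts weakly fall.
\end{proof}

\subsection{An Example without Equilibrium}\label{example}

The exceptional set in Proposition \ref{main}$(ii)$ can be nonempty, even in the setting of AS. Let $F$ be uniform, so that $Q_\theta(x)=(S(\theta)+x)/2$ for $x\in[0,S(\theta)]$. Let $\mu$ be uniform on $\{0,1\}^2$, and let $\mathcal{M}$ consist of the single type $\{1\}$. Set $\Delta=3$ and fix any $\varepsilon\in(0,\frac45)$. The following table specifies $S$ and a candidate $x$, together with the quantities they induce in (\ref{rev}):
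\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lcccc}
\text{State} & (0,0) & (1,0) & (1,1) & (0,1)\\ \hline
S & 8 & 9 & 11 & 12\\
x & 4 & 4 & 4+\frac{\varepsilon}{2} & 4+\varepsilon\\
\text{Forecast} & 7+\frac{\varepsilon}{4} & 7+\frac{\varepsilon}{8} & 7+\frac{\varepsilon}{8} & 7+\frac{\varepsilon}{4}\\
\text{Perceived markup} & 3+\frac{\varepsilon}{4} & 3+\frac{\varepsilon}{8} & 3-\frac{3\varepsilon}{8} & 3-\frac{3\varepsilon}{4}\\
\text{Supply} & \frac12 & \frac59 & \frac{14-\varepsilon}{22} & \frac{8-\varepsilon}{12}
\end{array}
\]
From left to right, markups strictly fall and supplies strictly rise. We can therefore take the demand function to be the piecewise linear function on $[3-\varepsilon,3+\varepsilon]$ that passes through these four markup--supply pairs and through $(3-\varepsilon,2)$ and $(3+\varepsilon,0)$. Then $x=x^\ast$. Condition (\ref{nofull}) holds because $5>3+\varepsilon$, so $x^\ast$ is the only possible equilibrium. But it assigns the same positive discount to two states, which Lemma \ref{pool} forbids.

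Thus, for every $\varepsilon\in(0,\frac45)$ there is a valuation distribution under which this market has no equilibrium, although $S$ and $\Delta$ satisfy (\ref{window}). This does not contradict the analysis of AS, who take full revelation as given when they pass to the limit. It shows that the step from their equation to equilibria with $\varepsilon>0$ needs an argument, which Proposition \ref{main}$(ii)$ and Proposition \ref{limit} below supply.

\subsection{The Role of Regularity}

Regularity is exactly the condition under which interior equilibrium is always unique. The necessity half is the multiplicity argument of Wilson (1980), adapted to this model.

\begin{proposition}\label{necessity}
The distribution $F$ is regular if and only if every market with firm types drawn from $F$ has at most one interior equilibrium.
\end{proposition}

\begin{proof}
Regularity is sufficient by Proposition \ref{main}$(iii)$. Suppose instead that $r(t_1)<r(t_2)$ for some $t_1<t_2$ in $[0,1]$. Then $t_2<1$, since $r(1)=0$. Take a market with one state, $S=1$ and a single consumer type with demand $D$, where $r(t_1)<\Delta-\varepsilon<\Delta+\varepsilon<r(t_2)$. Excess demand at the discount $t$ is $D(r(t))-1+F(t)$. It is positive at $t_1$, negative at $t_2$ and positive at $1$. Hence it has a zero in each of the intervals $(t_1,t_2)$ and $(t_2,1)$.
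\end{proof}

This multiplicity survives small changes in $S$, and it arises for arbitrarily small $\varepsilon$. One might still hope that generic existence holds without regularity, since the revealing system always has a solution. It does not.

\begin{proposition}\label{robust}
There is a market with three states, a rational type and the fully coarse type $\emptyset$, in which no competitive equilibrium exists for any $S$ in a nonempty open set. The two types have the same valuation distribution.
\end{proposition}

The construction reverses a basic effect. Under regularity, a higher potential add-on at a given price raises both supply and the expected add-on. For an irregular distribution, it can attract so many low types that the expected add-on falls. Rational demand then rises together with supply. We choose the primitives so that the two increases are exactly equal over a range. Coarse consumers then face the same residual supply in two states, which forces the two prices to coincide. But rational consumers can absorb the difference in supply only if prices tell the states apart.

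\section{Nearly Homogeneous Preferences}

In this section $F$ is strictly regular. As $\varepsilon$ shrinks, the discount is set by the most optimistic cognitive type. This suggests the equation
\begin{equation}
w(\theta)=\min_{M\in\mathcal{M}}\big(B_MQ(w)\big)(\theta)-\Delta\qquad\text{for all }\theta, \label{bellman}
\end{equation}
in the unknown $w\in\mathbb{R}^\Theta$. Here $w(\theta)$ is the smallest discount that some consumer would accept, and the market shuts down if it reaches $S(\theta)$. When $F$ is uniform and $0<w<S$, the substitution $\bar q=(S+w)/2$ turns (\ref{bellman}) into the equation of AS,
\[
\bar q(\theta)=\tfrac12\Big[S(\theta)-\Delta+\min_{M\in\mathcal{M}}(B_M\bar q)(\theta)\Big].
\]

\begin{proposition}\label{limit}
Suppose $F$ is strictly regular.\smallskip\newline
$(i)$ For every $\Delta\in\mathbb{R}$, equation (\ref{bellman}) has a unique solution $w^\Delta$. It is continuous and strictly decreasing in $\Delta$ in every state.\smallskip\newline
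$(ii)$ Let $x^\Delta=\min\{w^\Delta,S\}$. For every $\varepsilon>0$ and all valuation distributions,
\[
x^{\Delta+\varepsilon}\leq x^\ast\leq x^{\Delta-\varepsilon}.
\]
If $F$ is uniform, then $|x^\ast-x^\Delta|\leq2\varepsilon$ in every state.\smallskip\newline
$(iii)$ The expected add-ons $Q(w^\Delta)$ lie between the lowest and the highest expected add-on that (\ref{bellman}) yields when all consumers are rational.
\end{proposition}

Consider any sequence of valuation distributions with $\varepsilon\to0$. A countable union of null sets is null. Hence, for almost every $S$, the solutions $x^\ast$ are equilibria along the entire sequence, and they converge to $x^\Delta$.

\subsection{Solving the Bellman Equation}

A \textit{cell} is a set of the form $\{\theta':\theta'_M=\theta_M\}$ for some $M\in\mathcal{M}$ and $\theta\in\Theta$. The minimum in (\ref{bellman}) is in effect taken over the cells that contain $\theta$. A cell offers the same forecast to all of its members. Therefore, the cell that sets the price in $\theta$ contains no state with a higher value of $w$. This allows us to solve the equation in order of increasing $w$.

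Write $w=w^\Delta$, and suppose its values are known on a proper subset $L$ of $\Theta$. For each cell $K\not\subseteq L$, define
\[
\Phi_{L,K}(k)=\sum_{\theta\in K\cap L}\mu(\theta\mid K)\,Q_\theta(w(\theta))+\sum_{\theta\in K\setminus L}\mu(\theta\mid K)\,Q_\theta(k)-k.
\]
This function is continuous and strictly decreasing, and its range is $\mathbb{R}$. Let $k_L(K)$ be the unique solution of $\Phi_{L,K}(k)=\Delta$.

\begin{proposition}\label{greedy}
Suppose $F$ is strictly regular. For every cell $K\not\subseteq L$, we have $w\leq k_L(K)$ on $K\setminus L$. Moreover,
\[
\min_{\theta\notin L}w(\theta)=\min_{K\not\subseteq L}k_L(K).
\]
Consequently, if $K$ attains the minimum on the right, then $w=k_L(K)$ on $K\setminus L$.
\end{proposition}

\begin{proof}
Fix $K\not\subseteq L$, and let $k$ be the largest value of $w$ on $K\setminus L$. Apply (\ref{bellman}) at a state in $K\setminus L$ that attains this value:
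\[
k+\Delta\leq\sum_{\theta\in K}\mu(\theta\mid K)\,Q_\theta(w(\theta))\leq\Phi_{L,K}(k)+k.
\]
Hence $k\leq k_L(K)$. This proves the first claim, and shows that the left-hand minimum is at most the right-hand one.

Now let $\theta^\circ$ minimize $w$ outside $L$, and let $K^\circ$ be a cell that attains the minimum in (\ref{bellman}) at $\theta^\circ$. The same cell is available in (\ref{bellman}) at each of its members, so $w\leq w(\theta^\circ)$ on $K^\circ$. Thus $w=w(\theta^\circ)$ on $K^\circ\setminus L$. Equation (\ref{bellman}) at $\theta^\circ$ now reads $\Phi_{L,K^\circ}(w(\theta^\circ))=\Delta$, that is, $k_L(K^\circ)=w(\theta^\circ)$. The last claim follows from the first two.
\end{proof}

Starting from $L=\emptyset$ and repeatedly adding a minimizing cell to $L$, we obtain $w$ in at most $|\Theta|$ rounds. In the uniform case with an interior solution, the same argument applies with $Q_\theta(k)$ replaced by $(S(\theta)+k)/2$ for all $k$. Each round is then explicit:
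\[
k_L(K)=\frac{E[S\mid K]-2\Delta+\sum_{\theta\in K\cap L}\mu(\theta\mid K)\,w(\theta)}{1+\mu(L\mid K)}.
\]

\subsection{The Range of Interior Equilibrium}

Define
\[
\overline\Delta=\bar\pi\min_{K}E[S\mid K],
\]
where the minimum is over all cells. Let $\underline\Delta$ be the value of $\Delta$ at which $\max_\theta(w^\Delta(\theta)-S(\theta))=0$. It exists and is unique, by Proposition \ref{limit}$(i)$ and the boundedness of $Q$. For any given $\Delta$, the procedure above determines whether $\Delta>\underline\Delta$.

\begin{proposition}\label{range}
Suppose $F$ is strictly regular.\smallskip\newline
$(i)$ We have $0<w^\Delta<S$ if and only if $\underline\Delta<\Delta<\overline\Delta$.\smallskip\newline
$(ii)$ The lower threshold satisfies
\[
0\leq\underline\Delta\leq\max_\theta\min_{K\ni\theta}\Big[\sum_{\theta'\in K}\mu(\theta'\mid K)\,Q_{\theta'}(S(\theta))-S(\theta)\Big].
\]
The upper bound is attained if $\mathcal{M}$ is a singleton. If $\mathcal{M}$ includes the rational type, then $\underline\Delta=0$.\smallskip\newline
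$(iii)$ If $\underline\Delta+\varepsilon<\Delta<\overline\Delta-\varepsilon$, then $0<x^\ast<S$ and there is no equilibrium other than $x^\ast$. If $\Delta\leq\underline\Delta-\varepsilon$ or $\Delta\geq\overline\Delta+\varepsilon$, there is no interior equilibrium.
\end{proposition}

For uniform $F$ we have $Q_{\theta'}(k)\leq(S(\theta')+k)/2$ for all $k\geq0$. The solution of (\ref{bellman}) is therefore interior whenever
\[
\max_\theta\min_{M\in\mathcal{M}}\big(E[S\mid\theta_M]-S(\theta)\big)<2\Delta<\min_\theta\min_{M\in\mathcal{M}}E[S\mid\theta_M],
\]
and the second inequality is necessary. This condition is implied by (\ref{window}). When rational consumers are present, the exact condition is $0<2\Delta<S^{\min}$, however large $S^{\max}$ is and whichever other types are in the market. AS found this condition to be sufficient in their example with two state variables.

\section{Related Literature}

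The model, the full-revelation argument and the Bellman formulation are due to AS. Their consumers' coarse beliefs build on Eyster and Rabin (2005), Jehiel (2005) and Mailath and Samuelson (2020). Eyster and Piccione (2013) study asset prices that are set by the most optimistic of several incomplete theories. More recently, Ellis, Piccione and Zhang (2026) study information aggregation among traders who fit misspecified statistical models to equilibrium data.

With one state, the market is a version of Akerlof's (1970). Wilson (1980) showed that such markets can have several equilibria, and Rose (1993) found that standard quality distributions deliver uniqueness. The use of mean residual life in this context is familiar; Bagnoli and Bergstrom (2005) survey the property and its applications. Proposition \ref{main} shows that the condition suggested by the one-state market remains sufficient when states are linked through arbitrary coarse models. The proof of Lemma \ref{comparison} is a maximum argument of the kind used for systems with gross substitutes (see Rheinboldt (1970)).

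Our existence results have counterparts under rational expectations. Kreps (1977) showed that a coincidence of prices across states can destroy equilibrium. Radner (1979) proved that revealing equilibria exist generically in an asset market with finitely many states, and Jordan and Radner (1982) gave a robust example of nonexistence with a continuum of states. We follow Radner's strategy of solving an auxiliary system and showing that confounding prices are exceptional. Here, however, the auxiliary system does not separate across states, and we perturb only the potential charges. The change of variables and the mean-preserving perturbation in our proof address these two difficulties.

The procedure of Proposition \ref{greedy} is a label-setting method in the tradition of Dijkstra (1959). Such methods are known to work for stochastic control problems in which optimal transitions lead to states of lower value (see Vladimirsky (2008)). Our observation is that coarse beliefs give the Bellman equation of AS a weak form of this property.

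\section{Conclusion}

The market of Antler and Spiegler has a well-defined prediction far beyond the case in which it was first solved. Under regular firm types, there is a single candidate for a revealing equilibrium, and it is almost always an equilibrium. Other equilibria require pooling at prices that are at least as high as cost. We close with two limits of the analysis.\bigskip

\noindent\textit{Subjective causal models}

\noindent AS also consider consumers whose models are perfect directed acyclic graphs. Their Lemma 1 shows that under fully revealing prices, such a consumer's forecast is obtained by applying a fixed stochastic matrix to the vector of expected add-ons. The proof of our Lemma \ref{pool} uses only the fact that forecasts depend on the state through the price, and Lemma \ref{comparison} allows arbitrary stochastic matrices. Hence regularity implies at most one interior equilibrium in that model as well. By contrast, our proofs of Proposition \ref{main}$(ii)$ and Proposition \ref{greedy} use the fact that each type partitions the states. We do not claim these two results for general causal models.\bigskip

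\noindent\textit{Irregular distributions}

\noindent Proposition \ref{necessity} characterizes the distributions that guarantee uniqueness of interior equilibrium. We have no analogous characterization for generic existence. The example behind Proposition \ref{robust} is robust to changes in $S$, but it relies on an exact relation between $F$ and demand. Existence may well be restored when these primitives are also perturbed.

\bigskip\bigskip

\noindent{\LARGE Appendix: Omitted Proofs}\bigskip

\noindent{\large Proposition \ref{main}}\medskip

\noindent\textit{Part $(i)$.} Fix a state $\theta$ and a function $y$ with $\bar\pi S\leq y\leq S$. Consider the equation
\[
\sum_MD_M\big((B_My)(\theta)-x\big)=s_\theta(x)
\]
in the scalar $x\leq S(\theta)$. The left-hand side minus the right-hand side is continuous and weakly increasing in $x$. It equals $-1$ for low $x$ and is nonnegative at $S(\theta)$. So there is a root. If there were two roots, supply would be the same at both and hence equal to one. Demand would then equal one at both, contrary to (\ref{strict}).

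Denote the root by $\xi_\theta(y)$. Raising $y$ weakly lowers demand, so $\xi_\theta$ is weakly increasing. Thus $y\mapsto Q(\xi(y))$ is a weakly increasing map from the box $\{y:\bar\pi S\leq y\leq S\}$ to itself. By Tarski's theorem it has a fixed point $y$, and $\xi(y)$ solves (\ref{rev}). This step does not use regularity. Uniqueness follows from Lemma \ref{comparison} with $C_M=B_M$.\medskip

\noindent\textit{Part $(iii)$.} Two equilibria with the same partition $\mathcal{P}$ are both zeros of $Z$ for the matrices $C_M=A_{\mathcal{P}}B_M$. By Lemma \ref{comparison}, they coincide. An equilibrium with at most one full-entry state is one-to-one by Lemma \ref{pool}, so it solves (\ref{rev}) and equals $x^\ast$. This applies to every interior equilibrium. Conversely, $x^\ast$ is an equilibrium if it is one-to-one.\medskip

\noindent\textit{Part $(iv)$.} Since $Q(x)\geq\bar\pi S$, type $M$'s forecast is always at least $\bar\pi\min_\theta(B_MS)(\theta)$. At a discount $x\leq0$, so is his perceived markup. By (\ref{nofull}), demand is then less than one while supply equals one. Hence no equilibrium has a full-entry state, and part $(iii)$ applies.\medskip

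\noindent\textit{Part $(ii)$.} The proof has four steps.\medskip

\noindent\textit{Step 1: Expected add-ons as parameters.} Let $\rho(t)=t/m(t)$ for $t\leq1$. Then $\rho(t)=t/\bar\pi$ for $t\leq0$, and $\rho(1)=1$. For $0\leq t<t'\leq1$, regularity and $m\leq1$ give
\[
\rho(t')-\rho(t)=\frac{t'r(t)-t\,r(t')}{m(t)\,m(t')}\geq(t'-t)\,r(t)>0.
\]
Therefore $\rho$ is an increasing homeomorphism of $(-\infty,1]$. Its inverse $\tau$ is Lipschitz on $(-\infty,1-1/j]$ for every positive integer $j$.

For $y\in\mathbb{R}_{++}^\Theta$ and $\theta\in\Theta$, consider the equation
\begin{equation}
\sum_MD_M\big((B_My)(\theta)-x\big)=1-F\big(\tau(x/y(\theta))\big) \label{inverse}
\end{equation}
in the scalar $x\leq y(\theta)$. This equation does not involve $S$. Its right-hand side equals one for $x\leq0$ and decreases strictly to zero on $[0,y(\theta)]$. By the argument in part $(i)$, it has a unique root $X_\theta(y)$. Define
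\[
\Sigma_\theta(y)=\frac{y(\theta)}{m\big(\tau(X_\theta(y)/y(\theta))\big)}.
\]
Suppose $x^\ast$ solves (\ref{rev}) for the profile $S$, and let $y=Q(x^\ast)$. Then $x^\ast(\theta)/y(\theta)=\rho(x^\ast(\theta)/S(\theta))$, so (\ref{rev}) in state $\theta$ coincides with (\ref{inverse}). Hence
\begin{equation}
x^\ast=X(y)\quad\text{and}\quad S=\Sigma(y). \label{param}
\end{equation}

\noindent\textit{Step 2: The map $\Sigma$ sends null sets to null sets.} Let $x=X_\theta(y)$, $x'=X_\theta(y')$ and $\delta=\|y-y'\|_\infty$. We claim that $x'\leq x+\delta$. If not, every type's perceived markup in (\ref{inverse}) is strictly lower at $(x',y')$ than at $(x,y)$. If $x\leq0$, demand at $(x,y)$ equals one. By (\ref{strict}), demand at $(x',y')$ then exceeds one, which is impossible. If $x>0$, then $x\leq y(\theta)$ implies
\[
\frac{x'}{y'(\theta)}>\frac{x+\delta}{y(\theta)+\delta}\geq\frac{x}{y(\theta)}.
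\]
The right-hand side of (\ref{inverse}) is then strictly lower at $(x',y')$ while the left-hand side is weakly higher, which is also impossible. This proves the claim. By symmetry, $X_\theta$ is $1$-Lipschitz.

For $N\subseteq\Theta$ and a positive integer $j$, let $Y_{N,j}$ be the set of $y\in[1/j,j]^\Theta$ such that $X_\theta(y)/y(\theta)$ equals $1$ for $\theta\in N$ and is at most $1-1/j$ for $\theta\notin N$. These countably many sets cover $\mathbb{R}_{++}^\Theta$. The function $m$ is $1$-Lipschitz and at least $\bar\pi>0$. Therefore $\Sigma$ is Lipschitz on each $Y_{N,j}$. A Lipschitz map between subsets of Euclidean spaces of the same dimension sends null sets to null sets.\medskip

\noindent\textit{Step 3: Harmful ties are exceptional.} Fix $\theta\neq\theta'$, and say that $M$ \textit{separates} these states if $\theta_M\neq\theta'_M$. Let $H(\theta,\theta')$ be the set of $y$ such that $X_\theta(y)=X_{\theta'}(y)$ and some separating type has positive demand in (\ref{inverse}) in at least one of the two states. This is a Borel set, because $X$ is continuous. Let
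\[
u=\frac{\mathbf{1}_\theta}{\mu(\theta)}-\frac{\mathbf{1}_{\theta'}}{\mu(\theta')},
\]
where $\mathbf{1}_\theta$ is the indicator of $\theta$. If $M$ separates the states, then $(B_Mu)(\theta)>0>(B_Mu)(\theta')$. Otherwise, $(B_Mu)(\theta)=(B_Mu)(\theta')=0$.

Suppose that $y$ and $y'=y+\lambda u$ both belong to $H(\theta,\theta')$, with $\lambda>0$. In state $\theta$, hold the discount at $X_\theta(y)$ and replace $y$ by $y'$. Every term on the left-hand side of (\ref{inverse}) weakly falls, and the right-hand side weakly rises. Hence $X_\theta(y')\geq X_\theta(y)$, and equality requires every type's demand in $\theta$ to be unchanged. Symmetrically, $X_{\theta'}(y)\geq X_{\theta'}(y')$, and equality requires every type's demand in $\theta'$ to be unchanged. But
\[
X_\theta(y')\geq X_\theta(y)=X_{\theta'}(y)\geq X_{\theta'}(y')=X_\theta(y'),
\]
so both inequalities are equalities. Now take a separating type with positive demand at $y$ in one of the two states. This demand is at most one. The type's forecast in that state changes while the discount does not, so by (\ref{strict}) its demand changes. This is a contradiction.

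Every line parallel to $u$ therefore meets $H(\theta,\theta')$ at most once. By Fubini's theorem, this set is null. Let $H$ be the union of these sets over all pairs of states. By Step 2, $\Sigma(H)$ is null.\medskip

\noindent\textit{Step 4: All other ties are harmless.} Let $S\notin\Sigma(H)$ and $y=Q(x^\ast)$. By (\ref{param}), $y\notin H$. Fix $P\in\mathcal{P}(x^\ast)$ and a type $M$. If $\theta_M$ is constant on $P$, then so is $B_My$, and type $M$ has the same forecast on $P$ in (\ref{eq}) as in (\ref{rev}). Otherwise, $M$ separates each state in $P$ from some other state in $P$. Since $y\notin H$, its demand in (\ref{rev}) is zero throughout $P$. Its perceived markup in (\ref{eq}) is an average of its perceived markups in (\ref{rev}) over $P$, and $\{z:D_M(z)=0\}$ is an interval. So its demand in (\ref{eq}) is zero as well.

In both cases the type's demand is the same in the two systems. Hence $x^\ast$ satisfies (\ref{eq}). Finally, the profiles $S$ that are not one-to-one form a null set. $\blacksquare$\bigskip

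\noindent{\large Proposition \ref{robust}}\medskip

\noindent\textit{Firm types.} We specify $F$ through the cutoff type $T(s)$ at which supply equals $s$. On $J=[\frac13,\frac23]$, let $W$ solve the linear differential equation
\[
W'(s)=\frac{W(s)}{s(1+e^{-s})},\qquad W(\tfrac13)=\tfrac16,
\]
and set $T=W'$. Then $T>0$, $T(\frac13)<\frac12$, and
\[
\frac{T'(s)}{T(s)}=-\frac{(1-s)\,e^{-s}}{s(1+e^{-s})}<0.
\]
Extend $T$ to a continuous, strictly decreasing bijection of $[0,1]$ that is affine near $0$ and satisfies $\int_0^{1/3}T=\frac16$. This is possible because the required average, $\frac12$, lies strictly between $T(\frac13)$ and $T(0)=1$. Define $F$ by $F(T(s))=1-s$.

For $s\in J$, we have $m(T(s))=s^{-1}\int_0^sT=W(s)/s=T(s)(1+e^{-s})$. Consequently, in any state,
\begin{equation}
Q_\theta(x)-x=x\,e^{-s_\theta(x)}\qquad\text{whenever }s_\theta(x)\in J. \label{identity}
\end{equation}

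Near $t=1$ we have $r(t)=(1-t)/2$, and $r$ is continuous and positive on $[0,1)$. We can therefore fix $a\in(1,2)$ so close to $1$ that $r(1/a)=(1-1/a)/2$ and
\begin{equation}
r(t)>r(1/a)\ \text{ for }0\leq t<1/a,\qquad r(t)<r(1/a)\ \text{ for }1/a<t\leq1. \label{cross}
\end{equation}
Let $b=1/T(\frac12)$, $z_0=e^{-1/2}$ and $z_1=a\,r(1/a)=(a-1)/2$. Note that $b>2>a$ and $z_1<z_0<1$.\medskip

\noindent\textit{Demand and states.} Fix $\sigma>0$ with $2\sigma<\min\{\frac12,\,1-F(1/a)\}$. Let $D$ decrease continuously and strictly from $\sigma$ to $0$ on $[z_1,1]$, with
\[
D(z)=\frac\sigma2+\log\frac{z_0}{z}\qquad\text{in a neighborhood of }z_0.
\]
Given a small $\eta>0$, let $D$ be affine on $[z_1-\eta,z_1]$ with $D(z_1-\eta)=2$, and constant on either side of $[z_1-\eta,1]$. Let $n=1$, $\Theta=\{1,2,3\}$ and $\mu=(\eta,\eta,1-2\eta)$. The types are $\{1\}$ and $\emptyset$, and each has demand $D$.

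We claim that if $\eta$ is small enough, there is no equilibrium for any one-to-one $S$ within distance $\eta$ of $(b,b,a)$. Suppose otherwise. Then there is a sequence $\eta\to0$, with profiles $S\to(b,b,a)$ and equilibria $x$. All statements below refer to sufficiently late terms of this sequence.\medskip

\noindent\textit{Locating the equilibria.} By (\ref{cross}), $\bar\pi a=a\,r(0)>z_1$, so $\bar\pi S^{\min}>z_1$. Demand at a nonpositive discount is therefore at most $2\sigma<1$, and so $x>0$. By Lemma \ref{pool}, $x$ is one-to-one and solves (\ref{rev}). Pass to a subsequence along which $x$ converges to some $x^\infty$. Let $f=\sum_\theta\mu(\theta)Q_\theta(x(\theta))$ be the coarse type's forecast.

In state $3$, both types' perceived markups converge to $a\,r(x^\infty(3)/a)$. If $x^\infty(3)>1$, this limit is below $z_1$ by (\ref{cross}), and demand equals $4$. If $x^\infty(3)<1$, the limit is above $z_1$, so demand is at most $2\sigma$ while supply exceeds $1-F(1/a)>2\sigma$. Both cases contradict market clearing. Thus $x^\infty(3)=1$ and $f\to1+z_1$.

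In state $i\in\{1,2\}$, the coarse type's perceived markup converges to $z_1+1-x^\infty(i)$. If $x^\infty(i)>1$, its demand equals $2$, which is impossible. If $x^\infty(i)<1$, its demand is at most $\sigma$. In that case the rational type's markup converges to $b\,r(x^\infty(i)/b)$, which exceeds $z_1$ by (\ref{cross}) and $b>a$. Total demand is then at most $2\sigma$ while supply exceeds $\frac12$, which is again impossible. Thus $x^\infty(i)=1$, and $s_i(x(i))\to\frac12$.\medskip

\noindent\textit{The contradiction.} By (\ref{identity}), the rational type's markup in state $i\in\{1,2\}$ is $x(i)e^{-s_i(x(i))}$, which converges to $z_0$. Its demand is therefore
\[
\frac{\sigma-1}{2}-\log x(i)+s_i(x(i)).
\]
Supply cancels from the market-clearing condition, leaving
\[
D(f-x(i))=\frac{1-\sigma}{2}+\log x(i),\qquad i=1,2.
\]
The right-hand side converges to $(1-\sigma)/2\in(\sigma,2)$. So both arguments of $D$ lie in $[z_1-\eta,z_1]$, where $D$ has slope $-(2-\sigma)/\eta$. Subtracting the two equations gives
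\[
\frac{2-\sigma}{\eta}\,\big(x(1)-x(2)\big)=\log x(1)-\log x(2).
\]
Since $x(1),x(2)\to1$ and $\eta\to0$, this forces $x(1)=x(2)$. But $x$ is one-to-one. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{limit}}\medskip

\noindent Let $\Gamma(w)=\min_MB_MQ(w)$, with the minimum taken state by state. The map $\Gamma$ is continuous, bounded and weakly increasing. By strict regularity, $\Gamma(w+\delta)<\Gamma(w)+\delta$ for every constant $\delta>0$. It follows that
\begin{equation}
w\leq\Gamma(w)-\Delta\ \text{ and }\ w'\geq\Gamma(w')-\Delta\quad\Longrightarrow\quad w\leq w'. \label{compB}
\end{equation}
Indeed, if $\delta=\max_\theta(w(\theta)-w'(\theta))>0$, then $w-w'\leq\Gamma(w'+\delta)-\Gamma(w')<\delta$ in every state, a contradiction.\medskip

\noindent\textit{Part $(i)$.} The map $\Gamma-\Delta$ sends a large box into itself, so it has a fixed point by Tarski's theorem. By (\ref{compB}), the fixed point is unique. The function $\Delta\mapsto w^\Delta$ is locally bounded and has a closed graph, so it is continuous. If $\Delta'>\Delta$, then (\ref{compB}) gives $w^{\Delta'}\leq w^\Delta$. Hence $w^{\Delta'}=\Gamma(w^{\Delta'})-\Delta'\leq w^\Delta-(\Delta'-\Delta)$.\medskip

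\noindent\textit{Part $(ii)$.} No type's demand in (\ref{rev}) exceeds one, so every perceived markup exceeds $\Delta-\varepsilon$. That is, $x^\ast<\Gamma(x^\ast)-(\Delta-\varepsilon)$. By (\ref{compB}), $x^\ast\leq w^{\Delta-\varepsilon}$. Since also $x^\ast\leq S$, we get $x^\ast\leq x^{\Delta-\varepsilon}$.

For the other bound, let $w'=\max\{x^\ast,\Gamma(x^\ast)-(\Delta+\varepsilon)\}$. In a state with $x^\ast(\theta)<S(\theta)$, some type has positive demand. Its perceived markup is below $\Delta+\varepsilon$, so $w'(\theta)=x^\ast(\theta)$. In every other state, $w'(\theta)\geq S(\theta)=x^\ast(\theta)$. Thus $\min\{w',S\}=x^\ast$ and $\Gamma(w')=\Gamma(x^\ast)$, so that $w'\geq\Gamma(w')-(\Delta+\varepsilon)$. By (\ref{compB}), $w'\geq w^{\Delta+\varepsilon}$, and therefore $x^\ast\geq x^{\Delta+\varepsilon}$.

If $F$ is uniform, $\Gamma$ is $\frac12$-Lipschitz in the supremum norm. This gives $\|w^{\Delta\pm\varepsilon}-w^\Delta\|_\infty\leq2\varepsilon$.\medskip

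\noindent\textit{Part $(iii)$.} For fixed $k$, $Q_\theta(k)$ is increasing in $S(\theta)$. To see this, note that it equals $\bar\pi S(\theta)$ if $k\leq0$. If $k>0$, it equals $S(\theta)$ for $S(\theta)\leq k$ and $k+S(\theta)\,r(k/S(\theta))$ for $S(\theta)\geq k$.

Let $\theta^+$ maximize $S$, and let $k$ solve $Q_{\theta^+}(k)=k+\Delta$. Then $k+\Delta$ is the expected add-on in $\theta^+$ when all consumers are rational. We have $Q_\theta(k)\leq k+\Delta$ for every $\theta$, so the constant function $k$ satisfies $k\geq\Gamma(k)-\Delta$. By (\ref{compB}), $w^\Delta\leq k$, and hence $Q(w^\Delta)\leq k+\Delta$. The lower bound follows in the same way from the state that minimizes $S$. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{range}}\medskip

\noindent\textit{Part $(i)$.} By Proposition \ref{limit}$(i)$, $w^\Delta<S$ if and only if $\Delta>\underline\Delta$. By Proposition \ref{greedy} with $L=\emptyset$, $w^\Delta>0$ if and only if $k_\emptyset(K)>0$ for every cell $K$. This is equivalent to $\Phi_{\emptyset,K}(0)>\Delta$ for every $K$, and $\Phi_{\emptyset,K}(0)=\bar\pi E[S\mid K]$.\medskip

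\noindent\textit{Part $(ii)$.} Since $Q_\theta(S^{\min})\geq S^{\min}$ for every $\theta$, (\ref{compB}) gives $w^0\geq S^{\min}$. Hence $w^0<S$ fails in the state that minimizes $S$, and $\underline\Delta\geq0$.

The expression in square brackets is $\Phi_{\emptyset,K}(S(\theta))$. If $\Delta$ exceeds the stated upper bound, every $\theta$ lies in a cell $K$ with $k_\emptyset(K)<S(\theta)$. By Proposition \ref{greedy}, $w^\Delta(\theta)<S(\theta)$, so $\Delta>\underline\Delta$. When $\mathcal{M}$ is a singleton, the cells are disjoint and $w^\Delta=k_\emptyset(K)$ on each cell $K$, so the bound is attained. When the rational type is present, $\{\theta\}$ is a cell and $\Phi_{\emptyset,\{\theta\}}(S(\theta))=0$. Hence $\underline\Delta=0$.\medskip

\noindent\textit{Part $(iii)$.} Suppose $\underline\Delta+\varepsilon<\Delta<\overline\Delta-\varepsilon$. Part $(i)$ and Proposition \ref{limit}$(ii)$ give $0<x^{\Delta+\varepsilon}\leq x^\ast\leq x^{\Delta-\varepsilon}<S$. Moreover, every term in (\ref{nofull}) is zero, so Proposition \ref{main}$(iv)$ applies.

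If $\Delta+\varepsilon\leq\underline\Delta$, then $x^{\Delta+\varepsilon}$ equals $S$ in some state, and so does $x^\ast$. If $\Delta-\varepsilon\geq\overline\Delta$, then $x^{\Delta-\varepsilon}$ is nonpositive in some state, and so is $x^\ast$. In either case, Proposition \ref{main}$(iii)$ rules out an interior equilibrium. $\blacksquare$

\end{document}
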